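\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\HZ}{\mathbf{H}\Z}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\kw}{\mathbf{kw}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\limone}{\operatorname{lim}^1}
\newcommand{\wt}[1]{\widetilde{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strong convergence over arbitrary fields]{Strong convergence of the motivic Adams spectral sequence over arbitrary fields}
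\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42 (primary), 55T15, 11E81 (secondary)}
\keywords{Motivic Adams spectral sequence, strong convergence, Milnor-Witt stems, Witt ring}

\begin{abstract}
We prove that the mod $\ell$ motivic Adams spectral sequence of the sphere spectrum is strongly convergent in all nonnegative stems over every field of characteristic not $\ell$. In positive stems the length of the differentials is bounded by a linear function of the Milnor-Witt degree which does not depend on the field. In negative stems we compare the derived $E_\infty$-term with the torsion in motivic cohomology, and over finitely generated fields we find all the bidegrees where it is nonzero. The main ingredient is a uniform bound on the $\eta$-power torsion in the Milnor-Witt stems.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The motivic Adams spectral sequence converges conditionally to the homotopy groups of an $(\ell,\eta)$-completion. To read off these groups from the $E_\infty$-page one also needs Boardman's derived term $RE_\infty$ to vanish. Over a general field the $E_2$-page is infinite in many tridegrees, so this is a real condition, already for the sphere spectrum $\Ss$.

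Kylling and Wilson \cite{KW} proved that $RE_\infty(\Ss)$ vanishes in positive stems and that $RE_\infty(\Ss/\ell^k)$ vanishes everywhere. At the prime $2$ both results assume that the base field has finite virtual cohomological dimension. They also showed that $RE_\infty(\Ss)$ is nonzero in the stem $-1$ over number fields. In this paper we remove the assumption on the field, bound the length of the differentials, and treat the remaining stems.

\begin{theorem}\label{thm:main}
Let $F$ be any field of characteristic not $\ell$, and consider the mod $\ell$ motivic Adams spectral sequence of $\Ss$ in stem $n$ and weight $w$. Put $m=n-w$ and $A=H^{1-n,-w}(F;\Z_{(\ell)})$.
\begin{enumerate}
\item Unless $w<n<0$, the differentials leaving the bidegree $(n,w)$ have bounded length. If $n>0$, then $d_r=0$ for $r\ge 4m+2$. The spectral sequence is strongly convergent in all stems $n\ge0$.
\item In any bidegree, the differentials have bounded length if and only if $\ell^eA_\tors$ is divisible for some $e\geq 0$. In that case $d_r=0$ for $r\ge m+2+\max\{3m,e\}$. If $F$ is countable, the same condition is equivalent to the vanishing of $RE_\infty^{s,s+n,w}$ for all $s$.
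\item For $s>m$ there is an isomorphism
\[
RE_\infty^{s,s+n,w}\cong\limone_r\,(\ell^rA)[\ell].
\]
It holds for all $s\ge0$ if the $\ell$-adic cyclotomic character of $F$ has procyclic image. This is the case if $\ell$ is odd, if $F$ has positive characteristic, or if $\sqrt{-1}\in F$.
\item If $F$ is finitely generated of Kronecker dimension $d$, then $RE_\infty$ is nonzero in the bidegree $(n,w)$ if and only if $w<n<0$ and $-n\le d$.
\end{enumerate}
\end{theorem}

By (4) the region in (1) is optimal in every characteristic. The hypotheses on $F$ in (2) and (3) cannot be dropped: in Proposition \ref{prop:counter} we construct an uncountable real field and a bidegree where the $\limone$-term vanishes but $RE_\infty$ does not. We also prove strong convergence for $\Ss/\ell^k$ in all bidegrees over all fields of characteristic not $\ell$ (Corollary \ref{cor:moore}). As an application, $2^{3m+3}$ annihilates $\pi_{n,w}(\Ss^\wedge_{2,\eta})$ whenever $n>0$ and $m>0$ (Corollary \ref{cor:exponent}).

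A vanishing region on the $E_2$-page cannot give these results. When the virtual cohomological dimension is infinite, the product of an $h_1$-periodic class with $h_1^jK^M_j(F)/2$ can be nonzero for every $j$, and all these products lie in one bidegree. We work instead with the derived exact couple. Above a line of slope one in the Milnor-Witt degree it splits into the $\ell$-Bockstein couple of motivic cohomology and an $h_1$-periodic part. Differentials entering the periodic part are short as soon as the $\eta$-power torsion in the Milnor-Witt stem is bounded uniformly in the weight. We prove that this torsion is annihilated by $\eta^{3m+3}$ (Theorem \ref{thm:eta}). The reason is that $\eta^j$ factors through the effective cover $\f_j\Ss$, which in a range of degrees depends only on $\Ss[\eta^{-1}]$. The resolution of $\Ss[\eta^{-1}]$ by Bachmann and Hopkins then reduces the problem to an Artin-Rees property of the Witt ring due to Arason and Elman.

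\subsection*{Previous work}
The abutment of the spectral sequence was identified by Hu, Kriz and Ormsby \cite{HKO} and by Mantovani \cite{Man}. The convergence results quoted above are \cite[Corollaries 6.1, 6.5 and 7.8]{KW}. The comparison with the $\ell$-Bockstein spectral sequence in high filtration, and the group $\limone_r(\ell^rA)[\ell]$, also come from \cite{KW}.

Guillou and Isaksen \cite{GI} found the $h_1$-periodic region of the $E_2$-page over the complex numbers. Ormsby, R\"ondigs and {\O}stv{\ae}r \cite{ORO} showed that Milnor-Witt stems are $\eta$-periodic in large weights. Proposition \ref{prop:vanish} and Corollary \ref{cor:periodic} are versions of these results with the bounds that we need. Wilson \cite{Wil} computed the $h_1$-inverted spectral sequence over $\Q$ and over fields of small cohomological dimension, and Bachmann and Hopkins \cite{BH1} computed $\pi_{*,*}(\Ss[\eta^{-1}])$ over all fields of characteristic not $2$.

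Bachmann, Burklund and Xu \cite{BBX} use the Adams-Novikov spectral sequence to describe the completed stems of a large class of fields, including those which contain all $\ell$-power roots of unity. Boundedness results for the torsion in motivic stable stems were obtained from the slice spectral sequence by Ananyevskiy, Elmanto, R\"ondigs and Yakerson \cite[Appendix A]{AERY}. Our use of the derived couple is modeled on the bigraded homotopy groups of synthetic spectra \cite{Pst}.

\subsection*{Organization of this paper}
Section \ref{sec:rec} sets up the exact couple. In Section \ref{sec:ext} we prove a vanishing line modulo $\eta$, at all primes at once, and in Section \ref{sec:split} we use it to split the couple. Section \ref{sec:witt} bounds the $\eta$-power torsion. These results are combined in Section \ref{sec:strong}, which proves parts (1) and (2) of Theorem \ref{thm:main} and the first claim of (3). The rest of the theorem and the counterexample are in Section \ref{sec:bock}. Section \ref{sec:exp} contains the bounds on exponents.

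\subsection*{Notation}
We fix a prime $\ell$ and a field $F$ of characteristic not $\ell$. Spectra and their homotopy groups, including Witt groups, are implicitly localized at $\ell$. This does not change the spectral sequence.
\begin{center}\footnotesize
\begin{tabular}{l|l}
$\HZ$, $H$, $C$ & integral and mod $\ell$ motivic cohomology, cofiber of $\Ss\to\HZ$\\
$H_\star$, $\A_\star$ & $\pi_{*,*}(H)$, $\pi_{*,*}(H\wedge H)$\\
$\eta$, $h$ & Hopf map, hyperbolic plane $2+\eta[-1]$\\
$s$, $t$, $w$ & filtration, topological degree, weight\\
$n=t-s$, $m=n-w$ & stem, Milnor-Witt degree\\
$\Pi_m(X)$, $E_r^{s,m}(X)$ & $\bigoplus_w\pi_{m+w,w}(X)$, $\bigoplus_wE_r^{s,s+m+w,w}(X)$\\
$W$, $I^c$ & Witt ring of $F$, powers of its fundamental ideal ($I^c=W$ for $c\le0$)\\
$\f_j$ & $j$-effective cover\\
$A[a]$, $A_\tors$ & elements of $A$ killed by $a$, torsion subgroup\\
$\Gamma\subset\Z_\ell^\times$ & image of the cyclotomic character of $F$
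\end{tabular}
\end{center}

\section{Recollections on the motivic Steenrod algebra and the motivic Adams spectral sequence}\label{sec:rec}

In this section we collect the standard facts that we use and record two properties of the derived couple.

Since we work $\ell$-locally, base change to the perfect closure of $F$ is an equivalence \cite{EK}. We may therefore assume that $F$ is perfect whenever this is convenient. A spectrum is \emph{connective} if it lies in $\SH(F)_{\ge0}$ for the homotopy $t$-structure. The spectra $\Ss$, $\HZ$ and $H$ are connective, smash products of connective spectra are connective, and $\Pi_m$ of a connective spectrum is zero for $m<0$. By Morel \cite{Mor}, $\Pi_0(\Ss)=K^{MW}_*(F)$, and $\eta h=0$.

By the norm residue theorem \cite{V1,V2}, $H^{p,q}(F;\Z/\ell^r)$ is the Galois cohomology group $H^p(F,\mu_{\ell^r}^{\otimes q})$ for $0\le p\le q$, and it is zero otherwise.

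\subsection*{The dual Steenrod algebra}
The $H$-module $H\wedge H$ is a sum of suspensions of $H$ indexed by the Milnor monomials \cite{HKOst}. Hence $E_2(X)=\Ext_{\A_\star}(H_\star,H_\star(X))$ for every $X$. Reducing along the augmentation $H_\star\to\F_\ell$ gives, at every prime, the Hopf algebra
\[
\B=\F_\ell[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_0,\tau_1,\dots),\qquad |\xi_a|=(2\ell^a-2,\ell^a-1),\quad|\tau_a|=(2\ell^a-1,\ell^a-1),
\]
with $\Delta\xi_a=\sum_b\xi_{a-b}^{\ell^b}\otimes\xi_b$ and $\Delta\tau_a=\tau_a\otimes1+\sum_b\xi_{a-b}^{\ell^b}\otimes\tau_b$. The module $H\wedge\HZ$ is also a sum of suspensions of $H$, one summand being the unit. The reduction of $H_\star(\HZ)$ is $\B_0=\B\,\square_{\Lambda(\tau_0)}\F_\ell$; see \cite[\S5]{Hoy}.

\subsection*{The derived couple}
Let $J$ be the fiber of $\Ss\to H$. The Adams tower of $X$ is $X^s=J^{\wedge s}\wedge X$, with $X^s=X$ for $s\le0$. We do not complete this tower. Write $i$ for its transition maps and put
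\[
D^s_m(X)=\im\big(i\colon\Pi_m(X^s)\to\Pi_m(X^{s-1})\big).
\]
Thus $D^0_m(X)=\Pi_m(X)$, and the derived couple is the exact sequence
\begin{equation}\label{eq:couple}
\dots\to D^{s+1}_m\xrightarrow{i}D^s_m\to E_2^{s,m}\xrightarrow{\delta}D^{s+2}_{m-1}\xrightarrow{i}D^{s+1}_{m-1}\to\cdots.
\end{equation}
The classes which survive to $E_r$ form the subgroup $Z^s_r=\delta^{-1}(i^{r-2}D^{s+r})$. Put
\[
T^s=\ker(D^s\to D^0),\qquad V^s_r=\ker(i)\cap i^rD^{s+r}\subset D^s.
\]
In each weight we have
\begin{equation}\label{eq:RE}
Z^s_{r+2}/\ker\delta\cong V_r^{s+2},\qquad RE^s_\infty=\limone_rZ^s_r\cong\limone_rV^{s+2}_r,
\end{equation}
where $Z$ lies in Milnor-Witt degree $m$ and $V$ in degree $m-1$.

\begin{lemma}\label{lem:les}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{d}\Sigma^{1,0}X$ be a cofiber sequence with $H\wedge d=0$. The formula $\partial(iz)=d(z)$ for $z\in\Pi_m(Z^s)$ defines a natural long exact sequence, compatible with $i$,
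\[
\dots\to D^s_m(X)\to D^s_m(Y)\to D^s_m(Z)\xrightarrow{\partial}D^{s+1}_{m-1}(X)\to D^{s+1}_{m-1}(Y)\to\cdots.
\]
\end{lemma}
\begin{proof}
On $E_1$-pages $d$ is zero and $g$ is surjective. The first property shows that $d(z)$ lies in the image of $i$. The second shows that every $z$ with $iz=0$ has the form $g(y)$ with $iy=0$. Hence $\partial$ is well defined. Exactness at the terms for $X$ and $Z$ follows from the cofiber sequence $X^s\to Y^s\to Z^s$. If $g(iy)=0$, the second property lets us change $y$, without changing $iy$, so that $g(y)=0$. This gives exactness at the term for $Y$.
\end{proof}

Let $\alpha\in\pi_{*,*}(\Ss)$ map to zero in $H_\star$. The lemma applied to the cofiber of $\alpha$ gives a natural operator $\wt\alpha\colon D^s(X)\to D^{s+1}(X)$ with
\[
\wt\alpha(ix)=\alpha x\quad\text{for }x\in\pi_{*,*}(X^s),\qquad i\wt\alpha=\wt\alpha i=\alpha.
\]
We use this for $\alpha=\eta$, for $\alpha=\ell$, and for $\alpha=h$ when $\ell=2$.

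\begin{lemma}\label{lem:HZ}
Let $A=\Pi_m(\HZ\wedge X)$. For $s\ge1$ the tower $D^s_m(\HZ\wedge X)$ is isomorphic to $\cdots\xrightarrow{\ell}\ell A\xrightarrow{\ell}\ell A$, with $D^1=\ell A\subset A=D^0$. The operator $\wt\ell$ is bijective for $s\geq1$, and $\wt\eta=0$. In particular $V^s_r\cong(\ell^{r+1}A)[\ell]$ for $s\ge2$.
\end{lemma}
\begin{proof}
The map $J\wedge H\to H$ is null, so $D^s(H\wedge X)=0$ for $s\ge1$. By Lemma \ref{lem:les}, $\wt\ell$ is surjective for $s=0$ and bijective for $s\ge1$. Now use $i\wt\ell=\ell$, and the fact that $\eta$ acts as zero on $\HZ$-modules.
\end{proof}

In fact the spectral sequence of $\HZ$ is the $\ell$-Bockstein spectral sequence \cite[Lemma 7.1]{KW}. Thus $Z^0_r(\HZ)\subset H_\star$ consists of the classes which lift to $\Z/\ell^r$-coefficients.

\subsection*{Convergence}
For connective $X$ the limit of the tower $X/X^s$ is $X^\wedge_{\ell,\eta}$ \cite{Man}. We call the spectral sequence \emph{completely convergent} in the bidegree $(n,w)$ if $RE_\infty^{s,s+n,w}=0$ for all $s$. This is the condition verified in \cite{KW}. If it holds in the bidegrees $(n,w)$ and $(n+1,w)$, then the spectral sequence is \emph{strongly convergent} in the bidegree $(n,w)$: the filtration of $\pi_{n,w}(X^\wedge_{\ell,\eta})$ is complete and Hausdorff, with quotients $E_\infty$ \cite[IX.5.4]{BK}. The whole spectral sequence is strongly convergent if and only if $RE_\infty=0$ \cite[\S7]{Boa}. Finally, a tower of countable abelian groups has vanishing $\limone$ if and only if it is Mittag-Leffler \cite{Gra}.

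\section{Ext modulo $\eta$}\label{sec:ext}

In this section we show that modulo $\eta$ the unit $\Ss\to\HZ$ is an isomorphism on $E_2$-pages above a line which does not depend on the field or the weight. For a $\B$-comodule $M$ let $\Ext^{s,m}(M)$ be the part of $\Ext^s_\B(\F_\ell,M)$ in Milnor-Witt degree $m$.

\begin{lemma}\label{lem:ext}
Let $M$ be the reduction of $H_\star(\Ss/\eta)$. Then $\Ext^{s,m}((\B_0/\F_\ell)\otimes M)$ is zero for $s\ge m$. For all $s$ it is zero in weights $w>\max\{1,2m-2\}$.
\end{lemma}
\begin{proof}
If $\ell=2$, then $M=\F_2\{1,\xi_1\}\subset\B$. If $\ell$ is odd, then $M=\F_\ell\oplus\Sigma^{2,1}\F_\ell$. Put $M'=M\otimes\F_\ell\{1,\tau_0\}$.

We use the May filtration, in which $\xi_a^{\ell^b}$ and $\tau_{a-1}$ have filtration $2a-1$; see \cite[\S3.2]{Rav}. The associated graded Hopf algebra is primitively generated by these elements. With $e=\ell^b(\ell^a-1)$, the generators of its cohomology have the following degrees $(s,m,w)$:
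\[
[\tau_a]\colon(1,\ell^a-1,\ell^a-1),\qquad[\xi_a^{\ell^b}]\colon(1,e-1,e),\qquad b_{a,b}\colon(2,\ell e-2,\ell e).
\]
The last family occurs only for odd $\ell$. Every generator satisfies $w\le2m$, except for $[\xi_1]$ when $\ell=2$. Every generator satisfies $s\le m$, with the same exception and the exception of $h_0=[\tau_0]$. For $\ell=2$, coefficients in $M$ remove $[\xi_1]$. For odd $\ell$ they add a module generator in degree $(0,1,1)$. Coefficients in $M'$ remove $h_0$ as well. Hence $\Ext^{s,m}(M)$ vanishes in weights $w>2m$, and $\Ext^{s,m}(M')=0$ for $s>m$. The exact sequence
\[
\Ext^{s,m+1}(M')\to\Ext^{s,m}(M)\xrightarrow{h_0}\Ext^{s+1,m}(M)\to\Ext^{s+1,m}(M')
\]
now shows that $\Ext^{s,m}(M)\to (h_0^{-1}\Ext(M))^{s,m}$ is surjective for $s\ge m$ and bijective for $s\ge m+2$.

We compute the localization as in \cite{Mil}. Let $\mathcal P=\F_\ell[\xi_1,\xi_2,\dots]$, and let $Q=\F_\ell[q_0,q_1,\dots]$ have the coaction $q_a\mapsto\sum_b\xi_{a-b}^{\ell^b}\otimes q_b$. The Cartan-Eilenberg spectral sequence $\Ext_{\mathcal P}(\F_\ell,Q)\Rightarrow\Ext(\F_\ell)$ collapses, because its differentials preserve $t-2w$, which is the polynomial degree in $Q$. Here $q_0$ represents $h_0$. Sending $q_a/q_0$ to $\xi_a$ identifies $q_0^{-1}Q$ with the extended comodule $\mathcal P[q_0^{\pm1}]$. So $h_0^{-1}\Ext(\F_\ell)=\F_\ell[h_0^{\pm1}]$. By change of rings and the five lemma,
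\[
\Ext(M)\to\Ext(\B_0\otimes M)=\F_\ell[h_0]\otimes M
\]
is an isomorphism after inverting $h_0$. This map is therefore surjective for $s\ge m$ and bijective for $s\ge m+2$. Its target lies in weights $0$ and $1$. Both claims now follow from the long exact sequence associated to $0\to M\to\B_0\otimes M\to(\B_0/\F_\ell)\otimes M\to0$.
\end{proof}

\begin{proposition}\label{prop:vanish}
If $X$ is connective, then $E_2^{s,m}(X\wedge C/\eta)=0$ for $s\ge m$. Moreover $E_2^{s,m}(C/\eta)$ is zero in weights $w>\max\{1,2m-2\}$.
\end{proposition}
\begin{proof}
Since $H\wedge C/\eta$ is a sum of suspensions of $H$, the $H_\star$-module $L=H_\star(C/\eta)$ is free and $H_\star(X\wedge C/\eta)=H_\star(X)\otimes_{H_\star}L$. The reduction of $L$ is $(\B_0/\F_\ell)\otimes M$.

Filter $H_\star(X)$ by the conditions $t+w\le j$. The augmentation ideal of $H_\star$ has $t+w<0$, and the Milnor monomials other than $1$ have $t+w>0$. So this is a filtration by subcomodules, and its quotients are sums of comodules $\Sigma^{t,w}\F_\ell$ with $t-w\ge0$. For $X=\Ss$ they also have $w\le0$.

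For fixed $s$, only finitely many basis elements of $\A_\star^{\otimes s}\otimes L$ have $t-w$ below a given bound. The induced filtration of the cobar complex is therefore finite in each tridegree. Its quotients are sums of suspensions of the cobar complex of $(\B_0/\F_\ell)\otimes M$ over $\B$. Now apply Lemma \ref{lem:ext}.
\end{proof}

\section{A splitting in high filtration}\label{sec:split}

In this section we pass from the $E_2$-page to the groups $D^s_m$. Throughout, $X$ is connective, and $u$ denotes the maps induced by $X\to\HZ\wedge X$.

\begin{lemma}\label{lem:Dvanish}
We have $D^s_m(X\wedge C/\eta)=0$ for $s\ge m$. Consequently $u\colon D^s_m(X/\eta)\to D^s_m(\HZ\wedge X/\eta)$ is surjective for $s\ge m$ and injective for $s\ge m+2$.
\end{lemma}
\begin{proof}
Put $Y=X\wedge C/\eta$. By Proposition \ref{prop:vanish} and \eqref{eq:couple}, the map $i\colon D^{s+1}_m(Y)\to D^s_m(Y)$ is surjective for $s\ge m$ and bijective for $s\ge m+2$. By the Milnor sequence the stable value is $\Pi_m$ of $\lim_sY^s$, the fiber of $Y\to Y^\wedge_{\ell,\eta}$. As $\eta^2$ is zero on $Y$, this is the fiber of $Y\to Y^\wedge_\ell$. So $\ell$ acts invertibly on the stable value.

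On the other hand $C/\eta$ is rationally trivial. Indeed, the rational sphere is the product of rational motivic cohomology and a spectrum on which $\eta$ is invertible \cite[Theorems 16.1.4 and 16.2.13]{CD}. So the stable value is an $\ell$-primary torsion group, and hence it is zero. The last claim follows from Lemma \ref{lem:les}, since $H\to H\wedge\HZ$ is split injective.
\end{proof}

\begin{corollary}\label{cor:periodic}
The map $\pi_{m+w,w}(\Ss)\to\pi_{m+w,w}(\Ss[\eta^{-1}])$ is surjective for $w\ge2m$ and bijective for $w\ge2m+2$.
\end{corollary}
\begin{proof}
By the long exact sequence for multiplication by $\eta$, it suffices to show that $\Pi_m(\Ss/\eta)$ vanishes in weights $w>2m$. For $m\le0$ this is Morel's theorem. For $m\ge1$ use the exact sequence $\Pi_{m+1}(C/\eta)\to\Pi_m(\Ss/\eta)\to\Pi_m(\HZ/\eta)$. The last group vanishes in weights $w>1$. The first has a finite Adams filtration by Lemma \ref{lem:Dvanish}, so it vanishes in weights $w>2m$ by Proposition \ref{prop:vanish}.
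\end{proof}

Define subtowers of $D^s_m(X)$ by
\[
K^s_m=\ker\wt\eta,\qquad P^s_m=\ker u.
\]

\begin{theorem}\label{thm:split}
Let $m\geq0$.
\begin{enumerate}
\item The map $u\colon K^s_m\to D^s_m(\HZ\wedge X)$ is surjective for $s\ge m+1$ and bijective for $s\ge m+3$. In particular $D^s_m(X)=K^s_m\oplus P^s_m$ for $s\ge m+3$.
\item We have $P^{s+1}_m=\wt\eta P^s_m$ for $s\ge m+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:les} gives an exact sequence
\[
D^s_{m+1}(X)\to D^s_{m+1}(X/\eta)\xrightarrow{g}D^s_m(X)\xrightarrow{\wt\eta}D^{s+1}_m(X)\to D^{s+1}_m(X/\eta).
\]
It maps by $u$ to the same sequence for $\HZ\wedge X$, in which $\wt\eta=0$ and $g$ is surjective. As $K^s_m$ is the image of $g$, the surjectivity in (1) follows from Lemma \ref{lem:Dvanish}.

Let $s\ge m+3$ and suppose that $u(g(y))=0$. Then $u(y)$ comes from $D^s_{m+1}(\HZ\wedge X)$. By the surjectivity just proved, it comes from $D^s_{m+1}(X)$. So we can change $y$, without changing $g(y)$, to arrange that $u(y)=0$. Then $y=0$ by Lemma \ref{lem:Dvanish}. This proves (1).

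For $s\ge m+1$ the same lemma shows that $P^{s+1}_m$ maps to zero in $D^{s+1}_m(X/\eta)$. Since also $u\wt\eta=0$, we get $P^{s+1}_m=\wt\eta D^s_m(X)$. Finally $D^s_m(X)=K^s_m+P^s_m$ by (1).
\end{proof}

For a graded $\Z[\eta]$-module $M$, let $\nu(M)\le\infty$ be the least $N$ such that $\eta^N$ annihilates all the $\eta$-power torsion of $M$.

\begin{lemma}\label{lem:short}
Suppose that $\nu(\Pi_m(X))\le N$, and put $c=N+m+1$. If $s\ge\max\{c,m+3\}$ and $y\in T^s_m$, then the component of $y$ in $P^s_m$ is killed by $i^c$.
\end{lemma}
\begin{proof}
Write $y=y_K+y_P$. The image of $y_K$ in $\Pi_m(X)$ is killed by $\eta$. Since $y$ maps to zero, the same holds for the image of $y_P$. By Theorem \ref{thm:split} we have $y_P=\wt\eta^{\,s-m-1}x$ with $x\in P_m^{m+1}$. The image $\bar x=i^{m+1}x\in\Pi_m(X)$ is then $\eta$-power torsion, so $\eta^N\bar x=0$. Hence $i^cy_P=\wt\eta^{\,s-c}(\eta^N\bar x)=0$.
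\end{proof}

\section{A detour to Witt theory}\label{sec:witt}

In this section we bound $\nu(\Pi_m(\Ss))$. If $\ell$ is odd, then $1-h/2$ is an idempotent divisible by $\eta$. An $\eta$-power torsion element $x$ thus equals $hx/2$, and $\eta x=0$. So $\nu(\Pi_m(X))\le1$ for every $X$. For the rest of the section $\ell=2$ and $F$ is perfect.

Let $I^*=\bigoplus_{c\in\Z}I^c$, with $I^c$ in weight $-c$ and $\eta$ acting by the inclusions. This is the cyclic $K^{MW}_*(F)$-module $K^{MW}_*(F)/h$. We use three results.

\begin{enumerate}
\item[(A)] (Arason-Elman \cite[Theorem 2.1]{AE}.) For a $k$-fold Pfister form $\phi$ we have $I^c\cap\phi W=\phi I^{c-k}$. In particular $I^c\cap2^kW=2^kI^{c-k}$.
\item[(B)] (Bachmann \cite[Proposition 4 and Theorem 17]{Bac}.) An effective spectrum whose homotopy sheaves of weight zero vanish below degree $d$ lies in $\SH(F)_{\ge d}$. The effective cover $\f_0\underline K^W_*$ of Witt $K$-theory has $\Pi_0=I^*$. Its other homotopy modules are those of $H$, so they are killed by $\eta$.
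\item[(C)] (Bachmann-Hopkins \cite[Theorem 1.1 and \S1.3]{BH1}.) There is a fiber sequence
\[
\Ss[\eta^{-1}]\to\kw\xrightarrow{\varphi}\Sigma^{4,0}\kw.
\]
Here $\kw$ is $\eta$-periodic, its homotopy sheaves of weight zero are $\underline W[\beta]$ with $|\beta|=4$, and $\varphi(\beta^q)=(9^q-1)\beta^{q-1}$.
\end{enumerate}

We allow $k=\infty$ below, with the convention $M/2^\infty=M$.

\begin{lemma}\label{lem:nu}
Let $\theta\colon M\to M'$ be a map of graded $\Z[\eta]$-modules which is an isomorphism after inverting $\eta$, and whose cokernel is killed by $\eta^b$. Then $\nu(M'/2^k)\le\nu(M/2^k)+b$. If the kernel is killed by $\eta^a$, then also $\nu(M/2^k)\le\nu(M'/2^k)+a+b$.
\end{lemma}
\begin{proof}
If $x'\in M'$ is $\eta$-power torsion modulo $2^k$, write $\eta^bx'=\theta(x)$. Then $x$ is $\eta$-power torsion modulo $2^k$, which gives the first bound. If $x\in M$ is $\eta$-power torsion modulo $2^k$ and $N=\nu(M'/2^k)$, then $\eta^N\theta(x)=2^ky'$ and $\eta^by'=\theta(y)$ for some $y'$ and $y$. Hence $\eta^{N+a+b}x=2^k\eta^ay$.
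\end{proof}

\begin{lemma}\label{lem:kw}
Let $m\ge0$. If $4\nmid m$, then $\Pi_m(\f_0\kw)$ is killed by $\eta^{\lceil m/4\rceil}$. If $m=4q$, then $\beta^q\colon I^*\to\Pi_m(\f_0\kw)$ is injective and its cokernel is killed by $\eta^q$.
\end{lemma}
\begin{proof}
The cofiber of $\beta\colon\Sigma^{4,0}\kw\to\kw$ is the homotopy module $\underline K^W_*[\eta^{-1}]$. It agrees with $\underline K^W_*$ in weights $w\geq0$, so the two have the same effective cover. We get a long exact sequence
\[
\dots\to\Pi_{m-4}(\f_0\kw)\xrightarrow{\beta}\Pi_m(\f_0\kw)\to\Pi_m(\f_0\underline K^W_*)\to\cdots.
\]
By (B), $\f_0\kw$ is connective, $\Pi_0(\f_0\kw)=I^*$, and $\eta\Pi_m(\f_0\kw)$ lies in the image of $\beta$ for $m>0$. The claims about annihilation follow by induction. The map $\beta^q$ is injective after inverting $\eta$, and $I^*$ has no $\eta$-torsion.
\end{proof}

\begin{lemma}\label{lem:R}
Let $R_m=\Pi_m(\f_0(\Ss[\eta^{-1}]))$. For $m\ge1$ and $1\le k\le\infty$ we have $\nu(R_m/2^k)\le m+1$. Moreover $\nu(R_0)=0$ and $\nu(R_0/2^k)\le k$.
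\end{lemma}
\begin{proof}
Applying $\f_0$ to (C) gives the exact sequence
\[
\Pi_{m+1}(\f_0\kw)\xrightarrow{\varphi}\Pi_{m-3}(\f_0\kw)\xrightarrow{\partial}R_m\to\Pi_m(\f_0\kw)\xrightarrow{\varphi}\Pi_{m-4}(\f_0\kw).
\]
So $R_0=I^*$, and $\nu(I^*/2^k)\le k$ by (A). If $m=4q+1$ or $m=4q+2$, then $R_m$ is killed by $\eta^{2q+1}$ by Lemma \ref{lem:kw}.

For the remaining cases let $q\ge1$, and let $a$ be the $2$-adic valuation of $9^q-1$. This is the valuation of $8q$, so $a\le q+2$. The functor $\f_0$ does not change homotopy groups of weight zero, and $\varphi$ is $K^{MW}_*(F)$-linear. Hence $\varphi(z\beta^q)=(9^q-1)z\beta^{q-1}$ for all $z\in I^*$.

Suppose that $m=4q-1$. Then $z\mapsto\partial(z\beta^{q-1})$ defines a map $I^*/2^a\to R_m$ which is an isomorphism after inverting $\eta$. Its cokernel is killed by $\eta^{2q-1}$ by Lemma \ref{lem:kw}. Lemma \ref{lem:nu} gives
\[
\nu(R_m/2^k)\le2q-1+\nu(I^*/2^{\min\{a,k\}})\le2q-1+a\le m+1.
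\]

Suppose that $m=4q$. By Lemma \ref{lem:kw}, the surjection $R_m\to\ker\varphi$ has kernel killed by $\eta^q$, and the injection $\beta^q\colon I^*[2^a]\to\ker\varphi$ has cokernel killed by $\eta^q$. We claim that $\nu(I^*[2^a]/2^k)\le a$. For $k\ge a$ this module is contained in $I^*$. For $k<a$, suppose that $x\in I^c$ and $x=2^ky$ with $y\in W[2^a]$. By (A) we have $x=2^ky'$ with $y'\in I^{c-k}$. Then $2^ay'=2^{a-k}x=2^ay=0$, which proves the claim. Two applications of Lemma \ref{lem:nu} give $\nu(R_m/2^k)\le2q+a\le m+1$.
\end{proof}

\begin{theorem}\label{thm:eta}
For every prime $\ell$, every field of characteristic not $\ell$, and all integers $m\ge0$ and $k\ge1$,
\[
\nu(\Pi_m(\Ss))\le3m+3,\qquad\nu(\Pi_m(\Ss/\ell^k))\le6m+k+2.
\]
\end{theorem}
\begin{proof}
We may assume that $\ell=2$ and that $F$ is perfect. Put $j=2m+2$, and let $Y$ be the fiber of $\Ss\to\Ss[\eta^{-1}]$. By Corollary \ref{cor:periodic} we have $\pi_{d+j,j}(Y)=0$ for $d\le m$, over every extension field of $F$. Homotopy sheaves are detected on fields \cite{Mor}, so the corresponding sheaves vanish. By (B), applied to $\Sigma^{-j,-j}\f_jY$, we get $\f_jY\in\SH(F)_{\ge m+1}$. Therefore, in all weights,
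\[
\Pi_m(\f_j\Ss)\cong\Pi_m(\f_j(\Ss[\eta^{-1}])).
\]
By $\eta$-periodicity $\f_j(\Ss[\eta^{-1}])\simeq\Sigma^{j,j}\f_0(\Ss[\eta^{-1}])$, so this module is $R_m$ up to a shift of weights.

The map $\eta^j\colon\Sigma^{j,j}\Ss\to\Ss$ has a $j$-effective source, so it factors through $\f_j\Ss$. Hence multiplication by $\eta^j$ on $\Pi_m(\Ss)$ factors through $R_m$ by $\eta$-linear maps. It follows that
\[
\nu(\Pi_m(\Ss)/2^k)\le j+\nu(R_m/2^k)\qquad\text{for }1\le k\le\infty.
\]
By Lemma \ref{lem:R} this is at most $3m+3$ for $k=\infty$, and at most $3m+k+2$ for finite $k$. Finally $\Pi_m(\Ss/2^k)$ is an extension of a submodule of $\Pi_{m-1}(\Ss)$ by $\Pi_m(\Ss)/2^k$, and $\nu$ is subadditive in extensions.
\end{proof}

\section{Strong convergence for the sphere spectrum}\label{sec:strong}

In this section we combine the splitting with the bound on $\eta$-power torsion. The first result applies to every connective spectrum if $\ell$ is odd. No differentials leave the Milnor-Witt degrees $m\le0$, and there the group $A$ below is zero.

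\begin{theorem}\label{thm:general}
Let $X$ be connective and $m=n-w\ge1$. Suppose that $\nu(\Pi_{m-1}(X))\le N<\infty$, and put $A=\pi_{n-1,w}(\HZ\wedge X)$. For $s>m$ the map $u$ induces an isomorphism
\[
RE_\infty^{s,s+n,w}(X)\cong\limone_r(\ell^rA)[\ell].
\]
Moreover the following are equivalent.
\begin{enumerate}
\item[(a)] For each $s$, only finitely many nonzero differentials leave the tridegree $(s,s+n,w)$.
\item[(b)] The differentials leaving the bidegree $(n,w)$ have bounded length.
\item[(c)] The group $\ell^eA_\tors$ is divisible for some $e\geq0$.
\end{enumerate}
In case \textup{(c)} we have $d_r=0$ on this bidegree for $r\ge m+2+\max\{N,e\}$.
\end{theorem}
\begin{proof}
We work with the towers $D$, $K$, $P$, $T$ and $V$ in Milnor-Witt degree $m-1$ and weight $w$. The splitting of Theorem \ref{thm:split} holds from level $m+2$ on, and the constant of Lemma \ref{lem:short} is $c=N+m$. That lemma gives
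\begin{equation}\label{eq:inK}
i^rT^{\sigma+r}\subset i^rK^{\sigma+r}\qquad\text{for }r\ge c,\ \sigma\ge m+2.
\end{equation}
For $\sigma\ge m+3$ and $r\ge c$ it follows that $V^\sigma_r=\ker(i)\cap i^rK^{\sigma+r}$. By Theorem \ref{thm:split} and Lemma \ref{lem:HZ}, $u$ identifies this group with $(\ell^{r+1}A)[\ell]$. The first claim now follows from \eqref{eq:RE}.

Assume (a). By the same identification the groups $(\ell^rA)[\ell]$ are constant for $r\ge e$, for some $e$. So every element of order $\ell$ in $\ell^eA_\tors$ has infinite height. An $\ell$-primary group with this property is divisible. Thus (a) implies (c), and clearly (b) implies (a).

Assume (c), and let $r\ge m+2+\max\{N,e\}$. Let $x\in Z^s_r$, for any $s\ge0$. Then $\delta x=i^{r-2}y$ with $y\in D^{s+r}$, and $y\in T^{s+r}$ because $i\delta x=0$. Write $y=y_K+y_P$. As $r-2\ge c$, Lemma \ref{lem:short} gives $i^{r-2}y_P=0$.

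The element $y_K\in K^{s+r}\cong\ell A$ is torsion, since $u(y)$ maps to zero in $A$. By (c) we can write $y_K=y'+y''$, where $y'$ lies in a divisible subgroup and $\ell^ey''=0$. Since $s+r-e\ge m+2$, we have $i^ey''=0$. Hence $\delta x=i^{r-2}y'$, and $y'$ lies in the image of every power of $i$. So $x$ is a permanent cycle.
\end{proof}

For the sphere spectrum write $p=-n$ and $q=-w$. Then $A=H^{p+1,q}(F;\Z_{(\ell)})$, and $A_\tors$ is a quotient of $H^{p,q}(F;\Q/\Z_{(\ell)})$.

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1), (2) and the first claim of (3)]
By Theorem \ref{thm:eta} we can apply Theorem \ref{thm:general} with $N=3m$. This gives the first claim of (3) and the first two claims of (2). If $F$ is countable, then so is the $E_2$-page. In that case $\limone_rZ^s_r=0$ if and only if the groups $Z^s_r$ stabilize, and this is condition (a).

For (1) suppose that $m\ge1$. If $n>0$, then $H^{p,q}(F;\Q/\Z_{(\ell)})=0$, so we can take $e=0$. If $n=0$, this group is a subgroup of $\Q/\Z_{(\ell)}$, so $A_\tors$ is finite or divisible. Thus the spectral sequence is completely convergent in all stems $n\ge0$, and hence strongly convergent there.
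\end{proof}

\begin{corollary}\label{cor:moore}
Over every field of characteristic not $\ell$, the motivic Adams spectral sequence of $\Ss/\ell^k$ is strongly convergent. In Milnor-Witt degree $m$ we have $d_r=0$ for $r\ge\max\{2,7m+k\}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:general} with $N=6(m-1)+k+2$ and $e=k$.
\end{proof}

\begin{corollary}\label{cor:finite}
The spectral sequence of $\Ss$ has $d_r=0$ on the bidegree $(-p,-q)$ for $r\ge\max\{2,4m+2\}$ in each of the following cases.
\begin{enumerate}
\item The group $\Gamma$ is finite.
\item The field $F(\sqrt{-1})$ has $\ell$-cohomological dimension at most $p$.
\end{enumerate}
In particular it is strongly convergent over every field containing $\mathbb R$.
\end{corollary}
\begin{proof}
We may assume that $0\le p<q$. Let $E=F(\mu_{\ell^\infty})$ in the first case and $E=F(\sqrt{-1})$ in the second. Then $H^{p,q}(E;\Q/\Z_{(\ell)})$ is divisible; in the first case it is $K^M_p(E)\otimes\Q/\Z_{(\ell)}$. Its image under the transfer is a divisible subgroup of $A_\tors$. This subgroup contains $\ell A_\tors$ because $\ell^2\nmid[E:F]$, so it equals $\ell A_\tors$. We can thus take $e=1$.
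\end{proof}

\begin{remark}
At the prime $2$ we do not know whether $\nu(\Pi_m(X))$ is finite for every compact connective $X$. So we do not decide whether Corollary \ref{cor:moore} extends to all compact $2$-torsion spectra.
\end{remark}

\begin{remark}
A recent preprint of Bachmann and Hopkins \cite{BH2} shows that the dual Steenrod algebra has the expected form also when $F$ has characteristic $\ell$. Given this, that case is simpler. One has $H_\star=K^M_*(F)/\ell$ by \cite{GL}, and $\A_\star=H_\star\otimes\B$. Symbols are permanent cycles, so the spectral sequence of $\Ss$ is that over $\F_\ell$ tensored with $H_\star$. By the May spectral sequence in Lemma \ref{lem:ext}, each Milnor-Witt degree of $\Ext(\F_\ell)$ is a Noetherian module over $\F_\ell[h_0]$, or over $\F_2[h_0,h_1]$ if $\ell=2$. The submodules of boundaries therefore stabilize, and the spectral sequence is strongly convergent. Nothing else in this paper depends on \cite{BH2}.
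\end{remark}

\section{The $\ell$-Bockstein spectral sequence}\label{sec:bock}

In this section we study the region $w<n<0$, where convergence depends on the arithmetic of $F$. We keep the notation $p=-n$ and $q=-w$, so that $m=q-p$. The groups $Z^0_r(\Ss)\subset Z^0_r(\HZ)$ are subgroups of $H^{p,q}(F;\Z/\ell)$.

\subsection*{Finitely generated fields}
The Kronecker dimension of a finitely generated field is its transcendence degree over the prime field, increased by one in characteristic zero.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (4)]
The $\ell$-cohomological dimension of $F(\sqrt{-1})$ is at most $d+1$. By part (1) and Corollary \ref{cor:finite}, $RE_\infty$ vanishes unless $1\le p\le d$ and $p<q$. Assume these inequalities. Since $F$ is countable, it suffices by part (2) to show that the groups $Z^0_r(\HZ)$ do not stabilize. Fix $r$.

There is a discrete valuation $v$ on $F$ whose residue field $\kappa_1$ is finitely generated of Kronecker dimension $d-1$, has characteristic not $\ell$, and contains $\mu_{\ell^r}$. For a number field, take a place above a rational prime congruent to $1$ modulo $\ell^r$. Otherwise $F$ is finite over $F_0(t_1,\dots,t_e)$, with $F_0$ the prime field and $e\ge1$. In that case extend the valuation defined by the minimal polynomial of a primitive $\ell^r$-th root of unity, in the variable $t_1$.

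Repeating the construction gives residue fields $\kappa_1,\dots,\kappa_p$ and iterated residue maps
\[
\operatorname{res}\colon H^p(F,\mu_{\ell^a}^{\otimes q})\to H^0(\kappa_p,\mu_{\ell^a}^{\otimes m}),
\]
which are compatible as $a$ varies. Lifting uniformizers, we get a symbol $\{b_2,\dots,b_p\}$ over $\kappa_1$ whose iterated residue is $\pm1$.

The valuation $v$ splits completely in $E=F(\mu_{\ell^r})$. Fix one extension $v'$. By weak approximation choose $a_1\in E$ which is a uniformizer at $v'$ and a unit at the other extensions. Choose $a_2,\dots,a_p\in E$ which are units at all extensions and reduce to $b_2,\dots,b_p$ at $v'$. Let $\zeta$ generate $\mu_{\ell^r}$, and let $y\in H^p(F,\mu_{\ell^r}^{\otimes q})$ be the transfer of $\{a_1,\dots,a_p\}\otimes\zeta^{\otimes m}$. Only $v'$ contributes to the residue of $y$ at $v$. So $\operatorname{res}(y)$ generates $\mu_{\ell^r}^{\otimes m}$.

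The reduction of $y$ modulo $\ell$ lies in $Z^0_r(\HZ)$ and has nonzero residue. If it lay in $Z^0_a(\HZ)$ for all $a$, the Galois group of $\kappa_p$ would fix a generator of every $\mu_{\ell^a}^{\otimes m}$. This is impossible, because $m\ge1$ and the cyclotomic character of a finitely generated field has infinite image.
\end{proof}

\begin{remark}
In these bidegrees the tower of countable groups $\pi_{n,w}(\Ss/\Ss^s)$ is not Mittag-Leffler. By the Milnor sequence the Adams filtration of $\pi_{n-1,w}(\Ss^\wedge_{\ell,\eta})$ is then not Hausdorff. For instance this happens for $\pi_{-2,-2}$ over $\Q$, although no differential leaves that bidegree. The description of the zeroth Milnor-Witt stem in \cite[Theorem 9.1]{KW} should thus be read modulo elements of infinite filtration.
\end{remark}

\subsection*{Low filtrations}
We now show that long Bockstein differentials lift to the sphere spectrum when $\Gamma$ is procyclic. The first lemma is the usual construction of Bott elements; compare \cite{BEO}.

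\begin{lemma}\label{lem:bott}
Let $r\ge2$, and let $E/F$ be a finite separable extension with $\mu_{\ell^r}\subset E$. Then the image of the transfer $H^{p,q}(E;\Z/\ell)\to H^{p,q}(F;\Z/\ell)$ lies in $Z^0_r(\Ss)$.
\end{lemma}
\begin{proof}
A class lies in $Z^0_r(\Ss)$ if and only if it lifts along $\Ss/\Ss^r\to\Ss/\Ss^1=H$. Transfers are natural in the spectrum, so we may assume that $E=F$. Then $H_\star$ is generated as a ring by symbols and by a generator $\tau$ of $H^{0,1}(F;\Z/\ell)$. The $r$-cycles form a subring, and symbols come from $\pi_{*,*}(\Ss)$. It remains to lift $\tau$.

For $a\geq1$ put $a_\epsilon=\sum_{b=0}^{a-1}\langle(-1)^b\rangle$. The element $\alpha=(\ell^r)_\epsilon=(\ell_\epsilon)^r$ has Adams filtration at least $r$, so $\Ss\to\Ss/\Ss^r$ extends over $\Ss/\alpha$. The composite $\Ss/\alpha\to H$ is the unique extension of the unit, so it is also the composite through $\HZ\wedge\Ss/\alpha=\HZ/\ell^r$. For a generator $\zeta$ of $\mu_{\ell^r}$ we have $\alpha[\zeta]=[\zeta^{\ell^r}]=0$ \cite[Lemma 3.14]{Mor}. So $[\zeta]$ is the boundary of a class in $\pi_{0,-1}(\Ss/\alpha)$. This class maps to a generator of $H^{0,1}(F;\Z/\ell^r)=\mu_{\ell^r}$, and hence to a unit multiple of $\tau$.
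\end{proof}

The next lemma is a variant of the cyclotomic descent arguments of Kahn \cite{Kah}.

\begin{lemma}\label{lem:kahn}
Suppose that $0\le p<q$ and that $\{\gamma^m:\gamma\in\Gamma\}$ is infinite and procyclic. Let $E_r/F$ be the smallest extension over which the Galois module $\mu_{\ell^r}^{\otimes m}$ is trivial. For $r\gg0$ the group $Z^0_r(\HZ)$ is the image of the transfer $H^{p,q}(E_r;\Z/\ell)\to H^{p,q}(F;\Z/\ell)$.
\end{lemma}
\begin{proof}
Over $E_r$ we have $\mu_{\ell^r}^{\otimes q}\cong\mu_{\ell^r}^{\otimes p}$. By the norm residue theorem every class over $E_r$ lifts to $\Z/\ell^r$-coefficients. This gives one inclusion.

Let $\gamma$ be a topological generator of the group in the statement, and let $g$ be its order modulo $\ell^r$. For $r\gg0$ the $\ell$-adic valuation of $\gamma^g-1$ is exactly $r$. Choose an integer $c\equiv\gamma\bmod\ell^{r+1}$. The group $G=\operatorname{Gal}(E_r/F)$ is cyclic of order $g$, with a generator $\sigma$ acting on $\mu_{\ell^r}^{\otimes m}$ by $c$. We get an exact sequence of Galois modules
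\[
0\to\Z_{(\ell)}[G]\xrightarrow{\sigma-c}\Z_{(\ell)}[G]\to\mu_{\ell^r}^{\otimes m}\to0.
\]
Tensoring with the \'etale motivic complex $\Z(p)$ gives an exact sequence
\[
H^p_{\text{\'et}}(E_r,\Z_{(\ell)}(p))\to H^p(F,\mu_{\ell^r}^{\otimes q})\to H^{p+1}_{\text{\'et}}(E_r,\Z_{(\ell)}(p)).
\]
The last group is zero by the generalized Hilbert 90 theorem \cite{V1,V2}. The first map factors through the transfer from $E_r$. This gives the other inclusion.
\end{proof}

\begin{proof}[Proof of the second claim of Theorem \ref{thm:main}, part (3)]
By part (1) and Corollary \ref{cor:finite} both sides vanish, unless $0<p<q$ and $\Gamma$ is infinite. So assume this. The group $\operatorname{Gal}(F(\mu_{\ell^\infty})/F(\mu_\ell))$ is then isomorphic to $\Z_\ell$. Hence the fields $E_r(\mu_\ell)$ exhaust $F(\mu_{\ell^\infty})$. The degree of $E_r(\mu_\ell)/E_r$ is prime to $\ell$, so its transfer is surjective. By Lemmas \ref{lem:bott} and \ref{lem:kahn}, for every $r$ there is an $r'$ with $Z^0_{r'}(\HZ)\subset Z^0_r(\Ss)$.

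We now work in Milnor-Witt degree $m-1$ and weight $w$, and regard towers indexed by $r$ as pro-groups. By \eqref{eq:RE} we have shown that
\begin{equation}\label{eq:V}
u\colon\{V^\sigma_r(\Ss)\}_r\to\{V^\sigma_r(\HZ)\}_r
\end{equation}
is an epimorphism for $\sigma=2$. The operator $\wt\ell$ commutes with $i$ and $u$, and it is bijective on the target by Lemma \ref{lem:HZ}. So \eqref{eq:V} is an epimorphism for all $\sigma\ge2$.

Put $U^\sigma_r=i^rT^{\sigma+r}$. For both spectra we have exact sequences
\[
0\to V^\sigma_r\to U^\sigma_r\xrightarrow{i}U^{\sigma-1}_{r+1}\to0.
\]
By \eqref{eq:inK} and Theorem \ref{thm:split}, $u$ is a monomorphism on $\{U^\sigma_r(\Ss)\}_r$ for $\sigma\ge m+2$. Since \eqref{eq:V} is an epimorphism, the snake lemma carries this property from $\sigma$ to $\sigma-1$. So it holds for all $\sigma\ge2$, and \eqref{eq:V} is an isomorphism of pro-groups. Now take $\limone$ and use \eqref{eq:RE}.
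\end{proof}

\subsection*{A counterexample}
Over real fields the filtration zero can carry an obstruction which integral motivic cohomology does not detect.

\begin{proposition}\label{prop:counter}
Let $\ell=2$ and $(n,w)=(-1,-3)$. There is a formally real field over which the spectral sequence of $\HZ$ is completely convergent in the bidegree $(n,w)$, while $RE_\infty^{0,n,w}(\Ss)\ne0$.
\end{proposition}
\begin{proof}
Let $L_r$ be the totally real subfield of $\Q(\mu_{2^{r+2}})$, which is cyclic of degree $2^r$ over $\Q$. We consider formally real fields $F\supset\Q(t)$ in which $\Q$ is algebraically closed. Let $N_r(F)\subset F^\times/2$ be the group of norms from $FL_r$. We have $H^{1,3}(F;\Z/2)=(F^\times/2)\,\tau^2$, and Lemma \ref{lem:kahn} gives
\begin{equation}\label{eq:norms}
Z^0_{r+3}(\HZ)=N_r(F)\,\tau^2\qquad\text{for }r\gg0.
\end{equation}
The cyclotomic polynomial $b_r=t^{2^{r+2}}+1$ is a norm from $F(\mu_{2^{r+3}})$. So $b_r\in N_r(F)$, and $b_r\tau^2\in Z^0_{r+3}(\Ss)$ by Lemma \ref{lem:bott}. Call $F$ \emph{good} if no sum of squares $x\in F^\times$ satisfies
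\begin{equation}\label{eq:limit}
x\in b_0\cdots b_{r-1}N_r(F)\qquad\text{for all }r.
\end{equation}

\emph{Over a good field $RE_\infty^{0,n,w}(\Ss)\neq0$.} Otherwise there is a class $x\tau^2$ on the $E_2$-page of $\Ss$ which is congruent to $(b_0\cdots b_{r-1})\tau^2$ modulo $Z^0_{r+3}(\Ss)$ for all $r$. By \eqref{eq:norms}, $x$ satisfies \eqref{eq:limit} for large $r$, and hence for all $r$. As $x\tau^2$ is primitive, we have $0=\operatorname{Sq}^2(x\tau^2)=\{-1,-1,x\}\tau$. So $x$ is positive in every ordering of $F$, and it is a sum of squares. This is a contradiction.

By \eqref{eq:norms} it remains to construct a good field with $\limone_rN_r(F)=0$. We use the following observation: if a discrete valuation has a residue field of characteristic zero which does not contain $L_r$, then norms from the compositum with $L_r$ have even valuation. In particular $\Q(t)$ is good, since \eqref{eq:limit} would force $x$ to have odd valuation at each of the infinitely many primes $b_r$.

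\emph{Adjoining one limit.} Let $F$ be good, and let $x_r\in F^\times$ be the norm of $z_r\in(FL_r)^\times$, for $r\geq0$. Let $Y_r$ be the Weil restriction of $\mathbb G_m$ from $FL_r$ to $F$. Define $Y_{r+1}\to Y_r$ by $y\mapsto z_rN_{FL_{r+1}/FL_r}(y)$. This is a torsor under a torus. Let $F'$ be the union of the function fields $F(Y_r)$. The coordinate of $Y_0$ lies in $x_0\cdots x_{r-1}N_r(F')$ for all $r$. Since $F$ is infinite and the $Y_r$ are rational, $F$ is existentially closed in $F'$.

We claim that $F'$ is good. Suppose that $x\in F(Y_a)$ is a sum of squares in $F'$ and satisfies \eqref{eq:limit} over $F'$. Let $D$ be a prime divisor of $Y_a$, and choose $r$ with $L_r\not\subset F(D)$. The $r$-th relation in \eqref{eq:limit} holds over some $F(Y_b)$ with $b\ge a$. The map $Y_b\to Y_a$ is smooth and surjective with geometrically connected fibers. So the preimage of $D$ is a reduced prime divisor whose function field does not contain $L_r$. By the observation, $x$ has even valuation along $D$.

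Now $Y_a$ is the complement in affine space of the zero set of the irreducible norm form $\mathrm{Nm}_a$. So modulo squares $x$ is $c$ or $c\,\mathrm{Nm}_a$, with $c\in F^\times$. The pullback of $\mathrm{Nm}_a$ to any $Y_b$ is a constant times $\mathrm{Nm}_b$. Over a real closure of $F$ this is a product of independent linear forms, so it changes sign. Hence $c\,\mathrm{Nm}_a$ is not a sum of squares in $F'$. Thus $x=c$ modulo squares. As $F$ is good and existentially closed in $F'$, this is impossible.

\emph{Iteration.} Repeat the construction transfinitely, taking unions at limit stages. Each field in the chain is existentially closed in the later ones. Being a sum of squares is an existential condition, and so is each single relation in \eqref{eq:limit}. Therefore the unions are good. Treating all sequences $(z_r)$ over a good field in turn, we obtain a good extension in which all the products $x_0x_1\cdots$ have limits. Do this $\omega_1$ times, and let $F$ be the union. Every sequence $(z_r)$ over $F$ is defined at an earlier stage. Hence $\limone_rN_r(F)=0$.
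\end{proof}

\section{Bounds on exponents of motivic stable stems}\label{sec:exp}

At the prime $2$, the bound of \cite[Corollary 8.1]{KW} grows with the stem and with the virtual cohomological dimension. The following bound depends only on the Milnor-Witt degree. The earlier bound is smaller when the stem and the dimension are small.

\begin{corollary}\label{cor:exponent}
Let $F$ be any field of characteristic not $2$, and let $m=n-w\ge1$. The kernel of
\[
u\colon\pi_{n,w}(\Ss)_{(2)}\to H^{-n,-w}(F;\Z_{(2)})
\]
is killed by $2^{3m+3}$, and the cokernel is killed by $2^{m+1}$. If $n>0$, then $2^{3m+3}$ annihilates $\pi_{n,w}(\Ss^\wedge_{2,\eta})$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:split}, $u$ is surjective on $D^{m+1}_m$. With Lemma \ref{lem:HZ} this bounds the cokernel.

Put $N=3m+3$, and suppose that $u(x)=0$. The element $h\wt h^{\,m+3}x$ lies in $P^{m+3}_m$. It also lies in $K^{m+3}_m$, because $\eta h=0$. So it is zero. Hence $h^{m+4}x=0$, and so $h^Nx=0$. With $\rho=-[-1]$ we have $2=h+\eta\rho$ and $2^N=h^N+\eta^N\rho^N$. By (C), $2^N$ annihilates $\Pi_m(\Ss[\eta^{-1}])$. So $\rho^Nx$ is $\eta$-power torsion, and $\eta^N\rho^Nx=0$ by Theorem \ref{thm:eta}. Thus $2^Nx=0$.

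Let $n>0$. Then $H^{1-n,-w}(F;\Z_{(2)})$ is torsion free, so by \eqref{eq:inK} the tower $T^s$ in the bidegree $(n-1,w)$ is pro-zero. Together with strong convergence, this shows that $\pi_{n,w}(\Ss^\wedge_{2,\eta})$ is the completion of $G=\pi_{n,w}(\Ss)_{(2)}$ with respect to the Adams filtration. The group $H^{-n,-w}(F;\Z_{(2)})$ is divisible. By the first part $u$ is surjective and $2^NG$ is divisible. So $2^NG$ lies in every stage of the Adams filtration, and $2^N$ annihilates the completion.
\end{proof}

\end{document}
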